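\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=red]{hyperref}

\def\R{\mathbb{R}}
\def\TV{\operatorname{Tot.Var.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On the global controllability of scalar conservation laws: a short proof by constant sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Ancona and Nguyen on the exact controllability of a scalar conservation law by its boundary values and by a source that depends only on time. We hold the source constant until the datum has left the domain. The solution is then the root of a single monotone scalar equation. For $C^1$ states and a general flux, the implicit function theorem is the only tool. For BV states and a convex flux, the same equation gives an entropy solution by an explicit formula, with a continuous control.
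\vspace{0.15in}

\noindent
{\bf Key words.} conservation laws, source control, exact controllability, implicit solution formula
\vspace{7pt}

\noindent
{\bf AMS Mathematics Subject Classification.} 35L65, 35Q93, 93B05, 93C20.
\end{abstract}

\section{Introduction and main results}

Consider the scalar balance law
\begin{equation}\label{blaw}
\partial_t u+\partial_x f(u)=h(t)\,,\qquad t\in[0,T],\quad x\in[a,b]\,,
\end{equation}
whose flux $f$ is defined on an open interval $I\subseteq\R$. Given two states $\overline u,\psi$, one looks for a source $h$ and an $I$-valued solution $u$ with
\begin{equation}\label{data}
u(0,\cdot)=\overline u\,,\qquad u(T,\cdot)=\psi\,.
\end{equation}
No condition is imposed at $x=a$ or $x=b$: the traces of $u$ there are the boundary controls.

When $h=0$ and $f$ is strictly convex, the reachable states were studied by Ancona and Marson~\cite{AM}, Horsin~\cite{Hor}, and Adimurthi, Ghoshal and Gowda~\cite{AGG}. For nonconvex fluxes see L\'eautaud~\cite{Lea}. States with vanishing characteristic speed are an obstruction in that setting, and the source serves to remove it. Chapouly~\cite{Chap} used a source to connect arbitrary $C^1$ states of the Burgers equation in any time. Perrollaz~\cite{Per} treated entropy solutions for strictly convex fluxes by front tracking. Ancona and Nguyen~\cite{AN} then covered general fluxes for $C^1$ states, and convex fluxes for BV states.

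In this paper we give a simpler proof of the six theorems of~\cite{AN}. One estimate has to be corrected, see Remark~\ref{rem:one}. Theorem numbers and comments on~\cite{AN} refer to its arXiv version.

\begin{definition}\label{def:entropy}
A map $u:[0,T]\times[a,b]\to I$ is an \emph{entropic weak solution} of~\eqref{blaw} if $t\mapsto u(t,\cdot)$ is continuous in ${\bf L}^1([a,b])$ and
\begin{equation}\label{entropy}
\partial_t\eta(u)+\partial_x q(u)\leq\eta'(u)\,h\qquad\text{in }\ \mathcal D'\big((0,T)\times(a,b)\big)
\end{equation}
whenever $\eta,q\in C^1(I)$, $\eta$ is convex, $q'=\eta'f'$, and $\eta(u)$, $q(u)$, $\eta'(u)h$ are locally integrable.
\end{definition}

For weak solutions, \eqref{data} is meant almost everywhere and the variation of $u(t,\cdot)$ is the essential one. We write $L\doteq b-a$, $\lfloor s\rfloor_\pm\doteq\max\{\pm s,0\}$, and $\|\cdot\|$ for the supremum norm of a function on its domain. As in~\cite{AN}, for an interval $J\subseteq I$ we set
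\[
[|f|]_J\doteq\sup_{\{k\,|\,J+k\subseteq I\}}\ \inf_{w\in J}|\Delta f(w;k)|\,,\qquad
\Delta f(w;k)\doteq\int_0^1 f'(w+\theta k)\,d\theta\,.
\]
The hypotheses on the flux are the following.
\begin{enumerate}
\item[{\bf (H1)}] $f\in C^2(I)$, where $I=(i_-,i_+)$.
\item[{\bf (H2)}] At least one of these conditions is satisfied:
\begin{itemize}
\item[(i)] $f'$ and $f''$ are bounded on $I$;
\item[(ii)] $i_+=+\infty$, and both $|f'(u)|$ and $|f'(u)|/\sup_{(i_-,u)}|f''|$ tend to $+\infty$ as $u\to+\infty$;
\item[(iii)] $i_-=-\infty$, and both $|f'(u)|$ and $|f'(u)|/\sup_{(u,i_+)}|f''|$ tend to $+\infty$ as $u\to-\infty$.
\end{itemize}
\end{enumerate}
In each case $f''$, and hence also $f'$ and $f$, is bounded on bounded subsets of $I$. In case (i), for intervals $I_1',I_2'\subseteq I$ we put
\[
M\doteq\|f''\|\,,\qquad m_i\doteq[|f|]_{I_i'}\,,\qquad T_i^*\doteq\frac{L}{m_i}\,,\qquad T^*\doteq T_1^*+T_2^*\,,
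\]
and we read $m_i/(LM)$ as $+\infty$ if $M=0$. The main theorem is the first one below.

\begin{theorem}[{\cite[Theorem 1.2]{AN}}]\label{thm:main}
Assume {\bf (H1)}, {\bf (H2)-(i)} and $m_1,m_2>0$. Let $\overline u,\psi\in C^1([a,b])$ take values in $I_1'$ and $I_2'$ respectively, with
\begin{equation}\label{slopes}
\|\overline u'\|<\frac{m_1}{LM}\,,\qquad \|\psi'\|<\frac{m_2}{LM}\,.
\end{equation}
Then for every $T>T^*$ there are $h\in C^0([0,T])$ and $u\in C^1([0,T]\times[a,b])$ satisfying \eqref{blaw}--\eqref{data}.
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.4 and 1.9]{AN}}]\label{thm:fast}
Assume {\bf (H1)} and either {\bf (H2)-(ii)} or {\bf (H2)-(iii)}. Then the conclusion of Theorem~\ref{thm:main} holds for all $\overline u,\psi\in C^1([a,b];I)$ and all $T>0$.
\end{theorem}

\begin{remark}
In~\cite{AN}, Theorem~\ref{thm:fast} is reduced to case (i) by restricting $f$ to $(i_-,r)$ with $r$ large. This does not reach all data. The flux with $f'(u)=e^{\sqrt u}$ on $(1,+\infty)$ satisfies (ii), but its restrictions have $M=e^{\sqrt r}/(2\sqrt r)$ and $m_i\leq(2+o(1))e^{\sqrt r}/\sqrt r$, so the thresholds in~\eqref{slopes} stay bounded. We therefore argue directly.
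\end{remark}

For a convex flux only one-sided slopes matter. Let $D^-$ and $D^+$ denote the lower and upper limits of the difference quotient, with increments of both signs, and set
\[
d^-\doteq\sup_{x\in[a,b]}\lfloor D^-\overline u(x)\rfloor_-\,,\qquad
d^+\doteq\sup_{x\in[a,b]}\lfloor D^+\psi(x)\rfloor_+\,.
\]

\begin{theorem}[{cf.\ \cite[Theorems 1.6 and 1.11]{AN}}]\label{thm:convex}
Let $f$ be convex, and assume {\bf (H1)}, {\bf (H2)-(i)} and $m_1,m_2>0$. For every $\rho>0$ and $T>T^*$ there is a constant $C$ with the following property. Let $\overline u,\psi\in BV([a,b])$ take values in $I_1'$ and $I_2'$ respectively, with $d^\pm$ finite and
\[
d^-\leq\frac{m_1}{LM}-\rho\,,\qquad d^+\leq\frac{m_2}{LM}-\rho\,.
\]
Then there are $h\in C^0([0,T])$ and an entropic weak solution $u$ of \eqref{blaw}--\eqref{data} such that
\begin{align}
\|h\|+\TV\{h\}+\|u\|&\leq C\,\big(1+\|\overline u\|+\|\psi\|\big)\,,\label{est1}\\
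\TV\{u(t,\cdot)\}&\leq 3\big(\|\overline u\|+\|\psi\|\big)+2L\,(d^-+d^+)\qquad\forall\,t\in[0,T]\,.\label{est2}
\end{align}
If $\overline u$ and $\psi$ are of class $C^1$, so is $u$.
\end{theorem}

\begin{remark}\label{rem:one}
In~\cite{AN} the bound on $\|u\|$ is stated as $C(\|\overline u\|+\|\psi\|+d^-+d^+)$. The proof given there produces an additive constant, as in~\eqref{est1}, and this constant cannot be dropped. Take $f(u)=u^2/2$, $I=(-2,2)$ and $I_i'=[-\frac12,\frac12]$, so that $m_i=\frac14$. Let $\overline u=0$ and $\psi(x)=-\varepsilon(x-a)$, so that $d^\pm=0$. Testing~\eqref{blaw} with a fixed $\zeta\in C_c^\infty((a,b))$ such that $\int\zeta=0$ and $\int x\zeta=-1$ gives
\[
\varepsilon=\frac12\int_0^T\!\!\int_a^b u^2\,\zeta'\,dx\,dt\,.
\]
Hence $\|u\|$ is at least of order $\sqrt\varepsilon$, whatever the control.
\end{remark}

\begin{theorem}[{\cite[Theorem 1.12]{AN}}]\label{thm:fastBV}
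Let $f$ be convex, and assume {\bf (H1)} and either {\bf (H2)-(ii)} or {\bf (H2)-(iii)}. For all $T>0$ and all $\overline u,\psi\in BV([a,b];I)$ with $d^\pm<+\infty$, there are a continuous $h\in BV([0,T])$ and an entropic weak solution of \eqref{blaw}--\eqref{data}.
\end{theorem}

\begin{remark}
For BV states, \cite{AN} obtains a control in BV, while ours is also continuous. The norms of the data in \eqref{est1}--\eqref{est2} may be taken in ${\bf L}^\infty$, because truncating a datum at plus and minus its ${\bf L}^\infty$ norm changes it on a null set and preserves the hypotheses. Concave fluxes reduce to convex ones by the reflection $x\mapsto a+b-x$, which turns $f$ into $-f$.
\end{remark}

We keep the outline of~\cite{AN}, which is an instance of Coron's return method~\cite{Cor}: extend each datum so that it is constant away from $[a,b]$, push its nonconstant part out of the domain, and reverse time for the target. In~\cite{AN} this is carried out with the local theory of classical solutions, a Riccati equation that excludes blow-up, and a control in six pieces whose ramps create error terms in the characteristics. BV states are then reached through mollification, variation estimates for entropy solutions, and Helly's theorem.

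None of these tools is needed if the source is \emph{exactly constant}, $h\equiv\lambda$, for as long as the state depends on $x$. For an extended datum $g$, we define $u=v+\lambda t$ by the scalar equation
\begin{equation}\label{hopf}
v=g\big(x-t\,\Delta f(v;\lambda t)\big)\,.
\end{equation}
The hypothesis on the slopes makes this equation monotone in $v$. The hypothesis on $T$ makes its root constant on $[a,b]$ at the end of the stage. Continuity of $h$ is arranged afterwards, when \eqref{blaw} has become the equation $\dot u=h$.

For $\lambda=0$, \eqref{hopf} is the classical implicit formula for smooth solutions. Constant sources also appear in the hyperbolic stage of Robin's work on viscous equations~\cite{Rob}, which follows a strategy of Marbach~\cite{Mar}. For BV states we solve~\eqref{hopf} by translating level sets. This device comes from Brenier's transport-collapse method~\cite{Bre} and the kinetic formulation of Lions, Perthame and Tadmor~\cite{LPT}. We use no result from these papers or from~\cite{AN}.

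Sections~\ref{sec:red} and~\ref{sec:const} contain the whole proof of Theorem~\ref{thm:main}, and Section~\ref{sec:fast} proves Theorem~\ref{thm:fast}. Section~\ref{sec:BV} treats convex fluxes and BV states. Section~\ref{sec:appl} gives an example.

\section{Global controllability of $C^1$ states}

\subsection{Reduction to constant states}\label{sec:red}

Under the constant source $\lambda$, a value $w$ of the datum is displaced in time $t$ by
\[
P(t,w)\doteq\int_0^t f'(w+\lambda s)\,ds=t\,\Delta f(w;\lambda t)\,.
\]
Let $K\subseteq I$ be an interval and let $d\geq0$. We call $(\lambda,\tau)\in\R\times(0,+\infty)$ \emph{admissible for $(K,d)$} if
\begin{equation}\label{adm}
w+\lambda t\in I\,,\qquad |P(\tau,w)|>L\,,\qquad d\,|\partial_wP(t,w)|<1
\qquad\forall\,w\in K,\ t\in[0,\tau]\,.
\end{equation}

\begin{proposition}\label{prop:C1}
Assume {\bf (H1)} and let $\varphi\in C^1([a,b];I)$. Suppose that $|\varphi'|\leq d$, or that $f$ is convex and $\varphi'\geq-d$. If $(\lambda,\tau)$ is admissible for $(\mathrm{Im}(\varphi),d)$, then \eqref{blaw} with $h\equiv\lambda$ has a solution $u\in C^1([0,\tau]\times[a,b])$ such that $u(0,\cdot)=\varphi$ and $u(\tau,\cdot)$ is constant.
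\end{proposition}

We first deduce the main theorem. From now on,
\[
\varphi_1(x)\doteq\overline u(x)\,,\qquad\varphi_2(x)\doteq\psi(a+b-x)\,.
\]

\noindent{\bf Proof of Theorem~\ref{thm:main}.}

\noindent{\bf 1.} Let $d_i=\|\varphi_i'\|$. Condition~\eqref{slopes} says that $d_iMT_i^*<1$. Choose $\tau_i>T_i^*$ with $d_iM\tau_i<1$ and $\tau_1+\tau_2<T$. Since $L/\tau_i<m_i$, there is $k_i$ such that
\begin{equation}\label{ki}
I_i'+k_i\subseteq I\,,\qquad \tau_i\,|\Delta f(w;k_i)|>L\qquad\forall\,w\in I_i'\,.
\end{equation}
Set $\lambda_i=k_i/\tau_i$. As $|\partial_wP(t,w)|\leq Mt$, the pair $(\lambda_i,\tau_i)$ is admissible for $(I_i',d_i)$. Proposition~\ref{prop:C1} gives a solution $u_i$, with source $\lambda_i$, that goes from $\varphi_i$ to a constant $c_i\in I$ in time $\tau_i$.

\smallskip
\noindent{\bf 2.} Since $I$ is an open interval, there is a $C^1$ path $\gamma:[\tau_1,T-\tau_2]\to I$ from $c_1$ to $c_2$ with initial velocity $\lambda_1$ and final velocity $-\lambda_2$. Define
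\begin{equation}\label{glue}
\big(u(t,x),\,h(t)\big)\doteq
\begin{cases}
\big(u_1(t,x),\ \lambda_1\big)&\text{if }\ 0\leq t\leq\tau_1,\\[2pt]
\big(\gamma(t),\ \gamma'(t)\big)&\text{if }\ \tau_1\leq t\leq T-\tau_2,\\[2pt]
\big(u_2(T-t,a+b-x),\ -\lambda_2\big)&\text{if }\ T-\tau_2\leq t\leq T.
\end{cases}
\end{equation}
Each piece solves~\eqref{blaw}, both $u$ and $h$ are continuous, and \eqref{data} holds. At the two junctions $\partial_xu=0$ from both sides, and so $\partial_tu=h$ from both sides. Thus $u$ is of class $C^1$.\qed

\subsection{Controllability to a constant state}\label{sec:const}

\noindent{\bf Proof of Proposition~\ref{prop:C1}.}

\noindent{\bf 1.} For $\varepsilon>0$, extend $\varphi$ to $g\in C^1(\R)$ by letting $g'$ be affine on $[a-\varepsilon,a]$ and on $[b,b+\varepsilon]$, and zero outside $(a-\varepsilon,b+\varepsilon)$. Then $g'$ obeys the same bound as $\varphi'$, and the compact interval $K\doteq\mathrm{Im}(g)$ lies within distance $\varepsilon\|\varphi'\|$ of $\mathrm{Im}(\varphi)$. By compactness, for all small $\varepsilon$ the conditions~\eqref{adm} hold on $K$, even with $L+\varepsilon$ in place of $L$.

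\smallskip
\noindent{\bf 2.} The function
\begin{equation}\label{F}
F(t,x,w)\doteq w-g\big(x-P(t,w)\big)
\end{equation}
is $C^1$ near $[0,\tau]\times\R\times K$. On this set it satisfies
\[
\partial_wF=1+g'\,\partial_wP\geq1-d\,|\partial_wP|>0\,,\qquad
\partial_tF+f'(w+\lambda t)\,\partial_xF=0\,,
\]
where in the convex case we used $\partial_wP\geq0$. Since $g$ takes values in $K$, every zero of $F(t,x,\cdot)$ lies in $K$, and $F(t,x,\min K)\leq0\leq F(t,x,\max K)$. So there is exactly one zero $v(t,x)$. By the implicit function theorem, $v$ is $C^1$ and $\partial_tv+f'(v+\lambda t)\,\partial_xv=0$. Hence $u\doteq v+\lambda t$ is an $I$-valued solution of~\eqref{blaw} with $h\equiv\lambda$, and $u(0,\cdot)=g$.

\smallskip
\noindent{\bf 3.} On the interval $K$ we have $|P(\tau,\cdot)|>L+\varepsilon$, so $P(\tau,\cdot)$ has constant sign. The points $x-P(\tau,w)$ with $x\in[a,b]$ and $w\in K$ therefore lie all to the left of $a-\varepsilon$, or all to the right of $b+\varepsilon$. As $g$ is constant on each of these half-lines, $v(\tau,x)=g\big(x-P(\tau,v(\tau,x))\big)$ is constant on $[a,b]$.\qed

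\subsection{Fluxes with unbounded speed}\label{sec:fast}

\begin{lemma}\label{lem:fast}
Assume {\bf (H1)} and either {\bf (H2)-(ii)} or {\bf (H2)-(iii)}. For every bounded interval $K\subseteq I$ and every $d\geq0$, there are pairs $(\lambda,\tau)$ admissible for $(K,d)$ with $\tau$ arbitrarily small.
\end{lemma}

\begin{proof}
In case (ii), $|f|$ eventually increases to $+\infty$, and l'H\^opital's rule gives $z/f(z)\to0$ and $f'(z)/f(z)\to0$ as $z\to+\infty$. Hence, as $k\to+\infty$,
\[
\frac{f(w+k)}{f(k)}\to1\quad\text{uniformly for }w\in\overline K\,,\qquad\quad
\sup_{K+[0,k]}|f'|=o\big(|f(k)|\big)\,.
\]
The first relation holds because $(\log|f|)'\to0$. For the second, fix $\delta>0$ and let $z\in K+[0,k]$. Above a threshold independent of $k$ we have $|f'(z)|\leq\delta|f(z)|\leq\delta|f(k+\sup K)|$, and below it $f'(z)$ is bounded.

Take $\lambda=|f(k)|/(2L)$ and $\tau=k/\lambda$. Then $\tau\to0$ and, uniformly for $w\in K$ and $t\in[0,\tau]$,
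\[
|P(\tau,w)|=\frac{|f(w+k)-f(w)|}{\lambda}\to2L\,,\qquad
\partial_wP(t,w)=\frac{f'(w+\lambda t)-f'(w)}{\lambda}\to0\,.
\]
So \eqref{adm} holds for large $k$. In case (iii), let $k\to-\infty$ and take $\lambda=-|f(k)|/(2L)$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:fast}.}
Lemma~\ref{lem:fast} gives pairs $(\lambda_i,\tau_i)$ admissible for $(\mathrm{Im}(\varphi_i),\|\varphi_i'\|)$ with $\tau_i<T/2$. Apply Proposition~\ref{prop:C1} and join the two solutions by~\eqref{glue}.\qed

\section{Controllability of BV states}\label{sec:BV}

In this section $f$ is convex and satisfies {\bf (H1)} and {\bf (H2)}. Call a bounded $I$-valued function $u$ an \emph{isentropic solution} if it is continuous in time with values in ${\bf L}^1([a,b])$ and \eqref{entropy} holds with equality for every polynomial $\eta$, convex or not. This property is preserved by the reflection used in~\eqref{glue}. By ${\bf L}^1$ continuity it is also preserved by concatenation in time.

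An isentropic solution is entropic. Indeed, if $\eta\in C^1(I)$ is convex with bounded derivative, then $\eta'$ is a uniform limit of polynomials on any bounded subinterval of $I$, and the equality passes to the limit. For the other entropies in Definition~\ref{def:entropy}, truncate $\eta'$ at the levels $\pm n$ and use dominated convergence. This is allowed because, on the range of $u$, the truncated entropies and their fluxes are bounded by a fixed multiple of $1+|\eta|$.

\begin{proposition}\label{prop:BV}
Let $\varphi\in BV([a,b];I)$ satisfy $D^-\varphi\geq-d$, and let $K$ be the convex hull of $\mathrm{Im}(\varphi)$. If $(\lambda,\tau)$ is admissible for $(K,d)$, then \eqref{blaw} with $h\equiv\lambda$ has an isentropic solution on $[0,\tau]\times[a,b]$ such that $u(0,\cdot)=\varphi$ and $u(\tau,\cdot)$ is constant.
\end{proposition}

\begin{proof}
{\bf 1.} Every chord of $\varphi$ has slope at least $-d$. Otherwise, repeated bisection would give nested intervals with chord slopes at most some fixed $s<-d$, and $D^-\varphi\leq s$ at their common point. The same bound on chords holds for the extension $g$ of $\varphi$ by $\varphi(a)$ on the left and $\varphi(b)$ on the right.

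Let $A=\inf g$ and $B=\sup g$, and define $F$ by~\eqref{F}. Since $\partial_wP\geq0$, for $A<w<w'<B$ we have
\[
F(t,x,w')-F(t,x,w)\geq(w'-w)-d\,\big(P(t,w')-P(t,w)\big)\geq0\,.
\]
So $F$ is again monotone in $w$, and we take for $v$ the point where it changes sign. Explicitly, set
\begin{equation}\label{layers}
\chi(t,x,w)\doteq{\bf 1}_{\{g>w\}}\big(x-P(t,w)\big)\,,\qquad
v\doteq A+\int_A^B\chi\,dw\,,\qquad u\doteq v+\lambda t\,.
\end{equation}
By monotonicity, $\chi=1$ for $w<v$ and $\chi=0$ for $w>v$.

\smallskip
\noindent{\bf 2.} Formula~\eqref{layers} gives $v(0,\cdot)=g$. It also gives $v(\tau,\cdot)\equiv\varphi(a)$ or $v(\tau,\cdot)\equiv\varphi(b)$ on $[a,b]$, according as $P(\tau,\cdot)>L$ or $P(\tau,\cdot)<-L$. Continuity of $t\mapsto v(t,\cdot)$ in ${\bf L}^1([a,b])$ follows from the continuity of translations and dominated convergence.

If $A\notin K$, the set $\{v(t,\cdot)=A\}$ is null: for each $w\in(A,B)$ it lies in a translate of $\{g\leq w\}$, whose measure tends to $0$ as $w\downarrow A$. The same argument applies to $B$. After a change on these null sets, $v$ takes values in $K$, and so $u$ takes values in $I$.

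\smallskip
\noindent{\bf 3.} Let $\eta$ be a polynomial. Its flux $q$ is Lipschitz on bounded subsets of $I$, so it extends to any finite endpoint of $I$. For $G=\eta$, $\eta'$ or $q$, Step 1 gives
\[
G(u)=G(A+\lambda t)+\int_A^BG'(w+\lambda t)\,\chi\,dw\,.
\]
For fixed $w$, the function $\chi$ depends only on $x-P(t,w)$, so $\partial_t\chi+f'(w+\lambda t)\,\partial_x\chi=0$ in distributions. Since $q'=\eta'f'$, we obtain
\[
\partial_t\eta(u)+\partial_xq(u)=\lambda\,\eta'(A+\lambda t)+\lambda\int_A^B\eta''(w+\lambda t)\,\chi\,dw=\lambda\,\eta'(u)\,.\qedhere
\]
\end{proof}

In the two proofs below we put $d_1=d^-$ and $d_2=d^+$, so that $D^-\varphi_i\geq-d_i$.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:convex}.}

\noindent{\bf 1.} Fix $0<c<\min\{m_1,m_2\}$ so small that the times $\tau_i\doteq L/(m_i-c)$ satisfy
\[
\sigma\doteq T-\tau_1-\tau_2\geq(T-T^*)/2\,.
\]
If $M>0$, require also $c<LM\rho$, so that $d_iM\tau_i\leq(m_i-LM\rho)/(m_i-c)<1$. Choose $k_i$ as in~\eqref{ki} and set $\lambda_i=k_i/\tau_i$. The pairs $(\lambda_i,\tau_i)$ are admissible for $(I_i',d_i)$ and do not depend on the data.

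If both data are $C^1$, take $u_i$ from the proof of Proposition~\ref{prop:C1}, with $\varepsilon$ so small that $\varepsilon\|\varphi_i'\|\leq\|\varphi_i\|$. Otherwise take $u_i$ from Proposition~\ref{prop:BV}. Then \eqref{glue} defines a continuous $h$ and a solution of \eqref{blaw}--\eqref{data}, which is $C^1$ in the first case and isentropic in both.

\smallskip
\noindent{\bf 2.} Since $\varphi_i(x)+d_ix$ is nondecreasing, in both cases the extension $g_i$ of $\varphi_i$ satisfies
\[
\|g_i\|\leq2\|\varphi_i\|\,,\qquad
\TV\{g_i\}\leq\TV\{\varphi_i\}+\|\varphi_i\|\leq3\|\varphi_i\|+2Ld_i\,.
\]
In both cases $u_i$ is given on $[0,\tau_i]\times\R$ by~\eqref{layers} with $g=g_i$, because $F$ is monotone in $w$. Hence $\|u_i\|\leq2\|\varphi_i\|+|k_i|$. Moreover, translation invariance gives, for every $r\in\R$,
\begin{align*}
\int_\R|u_i(t,x+r)-u_i(t,x)|\,dx
&\leq\int_A^B\!\!\int_\R\big|{\bf 1}_{\{g_i>w\}}(x+r)-{\bf 1}_{\{g_i>w\}}(x)\big|\,dx\,dw\\
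&=\int_\R|g_i(x+r)-g_i(x)|\,dx\ \leq\ |r|\,\TV\{g_i\}\,.
\end{align*}
Thus $\TV\{u_i(t,\cdot)\}\leq\TV\{g_i\}$, which proves~\eqref{est2}.

\smallskip
\noindent{\bf 3.} It remains to specify the path $\gamma$ in~\eqref{glue}. Let $\gamma'$ go linearly from $\lambda_1$ to $0$ on an initial interval of length $\delta\leq\sigma/4$, and from $0$ to $-\lambda_2$ on a final interval of the same length. In between, let its graph be a triangle whose signed area is fixed by $\int\gamma'=c_2-c_1$.

For small $\delta$, the path $\gamma$ is close to $c_1$ and $c_2$ on the two end intervals and monotone between them. So it stays in $I$, and $|\gamma|\leq R\doteq1+\max_i(2\|\varphi_i\|+|k_i|)$. The triangle has area at most $2R$ and base at least $\sigma/2$, hence height at most $8R/\sigma$. Therefore
\[
\|u\|\leq R\,,\qquad
\|h\|+\TV\{h\}\leq\frac{2|k_1|}{T_1^*}+\frac{2|k_2|}{T_2^*}+\frac{48\,R}{T-T^*}\,.
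\]
This is~\eqref{est1}. As in the proof in~\cite{AN}, the constant depends only on $T$, $T_1^*$, $T_2^*$ and the size of shifts $k_i$ that attain $[|f|]_{I_i'}$ up to the error $c$.\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:fastBV}.}
The convex hull $K_i$ of $\mathrm{Im}(\varphi_i)$ is bounded, so Lemma~\ref{lem:fast} gives pairs admissible for $(K_i,d_i)$ with $\tau_i<T/2$. Apply Proposition~\ref{prop:BV} and join the two solutions by~\eqref{glue}, with $\gamma'$ piecewise linear as above.\qed

\section{An application}\label{sec:appl}

Consider the traffic flux $f(u)=u(2-u)$ on $I=(0,2)$, one of the examples in~\cite{AN}. Let the states take values in $J=[1-r,1+r]$, with $0<r<\frac13$. This interval contains the critical density $u=1$. Here $\Delta f(w;k)=2(1-w)-k$, so $[|f|]_J=1-3r$ and $M=2$. By Theorem~\ref{thm:main}, any two $C^1$ states with values in $J$ and slopes bounded in absolute value by $d<(1-3r)/(2L)$ can be connected in any time $T>2L/(1-3r)$.

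The control can be read off from~\eqref{adm}. The pair $(\lambda,\tau)=(k/\tau,\tau)$ is admissible for $(J,d)$ whenever
\[
2r<k<1-r\,,\qquad (k-2r)\,\tau>L\,,\qquad 2d\tau<1\,.
\]
During the first stage the density is $v+\lambda t$, where $v=g\big(x-2t(1-v)+\lambda t^2\big)$. Solving this equation at $x=a$ and $x=b$ gives the boundary controls.

\end{document}
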